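\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{A Complete Asymptotic Expansion for the Least Degree of a
Newman Polynomial with a Zero of Order $m$ at $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borwein and Mossinghoff (Math.\ Comp.\ 2003) studied the problem of
determining the least degree $d(m)$ of a nonzero polynomial with
coefficients in $\{0,1\}$ that is divisible by $(1+z)^m$. They proved
that $2^m+c_1m\le d(m)\le\frac{103}{96}2^m+c_2$. In this paper, we
determine $d(m)$ up to an additive error $\exp(O(\sqrt m\log m))$.
Up to this error, $d(m)-2^m$ is the sum of the terms
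$\gamma_j(m)2^{\lfloor m/2^j\rfloor+j}$ with $2\le 2^j\le\sqrt m$,
where each $\gamma_j$ is a periodic function with values in
$\{0,1,2\}$. In particular,
$d(m)=2^m+2^{\lfloor m/2\rfloor+1}
+(m\bmod 2)\,2^{\lfloor m/4\rfloor+2}+O(2^{m/8})$.
\end{abstract}

\section{Introduction}

How large must the degree of a polynomial with restricted coefficients
be if it has a zero of order $m$ at $1$ or $-1$? This question arises
in the Prouhet--Tarry--Escott problem and in the design of
spectral-null codes, and the answer depends strongly on the permitted
coefficients. For coefficients in $\{-1,0,1\}$, the pigeonhole
principle gives degree $O(m^2\log m)$, and Borwein, Erd\'elyi and
K\'os \cite{BEK99} showed that degree $\Omega(m^2)$ is necessary.
Extremal examples for small $m$ were found in \cite{BM00}.

For coefficients in $\{-1,1\}$, Boyd \cite{Boyd97} proved the lower
bound $e^{(1+o(1))\sqrt m}$ by evaluating the polynomial at roots of
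unity. Freiman and Litsyn \cite{FL99} counted such polynomials for
fixed $m$ and large degree, and Buhler \emph{et al.} \cite{BGPW}
completed the list of possible lengths for $m\le8$.

A nonzero polynomial with coefficients in $\{0,1\}$ is called a
\emph{Newman polynomial}. It cannot vanish at $1$, but it can vanish at
$-1$. Let $d(m)$ be the least degree of a Newman polynomial divisible
by $(1+z)^m$. Equivalently, $d(m)+1$ is the length of a shortest
nonzero binary word $(x_n)$ that satisfies the checks
$$\sum_n(-1)^nn^jx_n=0,\qquad j=0,1,\ldots,m-1.$$
Borwein and Mossinghoff \cite{BM03} studied the problem of determining
$d(m)$. They showed that a greedy product of binomials $1+z^e$ is
optimal exactly when $m\le5$, and that
$$2^m+c_1m\le d(m)\le\tfrac{103}{96}\,2^m+c_2$$
for some constants $c_1,c_2$. These are the best published bounds that
we know of.

In this paper, we find every exponentially large term of $d(m)$. Our
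main result is that
\begin{align}\label{eq-main}
d(m)=2^m+\sum_{2\le2^j\le\sqrt m}\gamma_j(m)\,
2^{\lfloor m/2^j\rfloor+j}+O\big(e^{C\sqrt m\log m}\big),
\end{align}
where $C$ is an absolute constant. Each coefficient $\gamma_j(m)$ lies
in $\{0,1,2\}$ and depends only on $m$ modulo a power of two. The first
two are $\gamma_1(m)=1$ and $\gamma_2(m)=m\bmod2$.

The terms in \eqref{eq-main} have a simple origin. The exponents of a
multiple of $(1+z)^m$ with only $2^m$ terms cannot be evenly
distributed modulo $4,8,16,\ldots$, and the degree must be large
enough to accommodate the fullest residue class. To show that this is
essentially the only obstruction, we first fix the number of terms in
each class modulo a suitable integer $Q$. We then enlarge the set of
checks, replacing $(1+z)^m$ by a multiple $G(z)$ with small
coefficients, and prove that a random word with suitable bit
probabilities satisfies all the checks with positive probability.

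The use of roots of unity follows \cite{Boyd97} and \cite{BM00}.
Proving existence by a local limit theorem follows \cite{FL99},
Barvinok and Hartigan \cite{BH10}, and Kuperberg, Lovett and Peled
\cite{KLP17}. From the last paper we also take the idea of controlling
the Fourier transform by integer relations of small norm. The
polynomial $G$ is a dilate of the product used by Atkinson
\cite{Atk61} for the Erd\H os--Szekeres problem, and its estimate by a
Vandermonde determinant goes back to Dobrowolski \cite{Dob79}. Apart
from Markov's inequality for polynomials and basic facts on cyclotomic
integers, everything we need is proved below.

\subsection{Organization}
Section II defines the coefficients $\gamma_j(m)$ and establishes their
properties. Section III states two lemmas that make up the
construction and deduces the main theorem. Section IV proves these two
lemmas, and Section V discusses what remains open.

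\subsection{Notations}

1) Logarithms without a base are natural, $\ii=\sqrt{-1}$ and
$e(t)=e^{2\pi\ii t}$. Implied constants are absolute unless a
subscript indicates otherwise.

2) For a polynomial $f=\sum_nf_nz^n$, we write $\|f\|_1=\sum_n|f_n|$
and $f[c,M]=\sum_{n\equiv c\ (\mathrm{mod}\ M)}f_n$. For a function
$\phi:\Z\to\R$, we write $\langle f,\phi\rangle=\sum_nf_n\phi(n)$.

3) For $j\ge1$, let $\zeta_j=e(1/2^{j+1})$, so that
$\zeta_j^{2^j}=-1$ and $\zeta_1=\ii$. Each $\alpha\in\Z[\zeta_j]$ has
a unique expression $\alpha=\sum_{c=0}^{2^j-1}\alpha_c\zeta_j^c$ with
integers $\alpha_c$, called its \emph{coordinates}. We extend them to
all $c\in\Z$ by $\alpha_{c+2^j}=-\alpha_c$. Multiplication by $\zeta_j$
then shifts the coordinates by one place.

4) Given $m\ge1$, we put $k_j=\lfloor m/2^j\rfloor$ and
$a_j=2^{k_j+j}$.

\section{Residue Classes and the Coefficients of the Expansion}

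We use two standard facts \cite[Chs.~1 and 2]{Was97}. First,
$1+\zeta_j$ and $1-\zeta_j$ generate the same prime ideal of
$\Z[\zeta_j]$, of index two, and $(1+\zeta_j)^{2^j}=2\varepsilon_j$ for
a unit $\varepsilon_j$. Second, $1-\zeta$ is a unit if the order of the
root of unity $\zeta$ has at least two distinct prime factors.

Let $\mathcal Q=\{q\in\Z[z]:q(1)=1\}$. For $q\in\mathcal Q$, define
$$w_j(q)=2^{-k_j}(1+\zeta_j)^m\,q(\zeta_j).$$
By the first fact, the factor $2^{-k_j}(1+\zeta_j)^m$ lies in
$\Z[\zeta_j]$ and divides $2$.

\begin{lem}\label{lem-class}
Let $q\in\mathcal Q$ and $f=(1+z)^mq$. For all $s\ge0$ and $c\in\Z$,
$$2^{s+1}f[c,2^{s+1}]=2^m+\sum_{j=1}^sa_j\,w_j(q)_c.$$
\end{lem}
\begin{proof}
The case $s=0$ follows from $f(1)=2^m$ and $f(-1)=0$. For $j\ge1$, the
numbers $f[c,2^{j+1}]$ and $f[c+2^j,2^{j+1}]$ have sum $f[c,2^j]$ and
difference $f(\zeta_j)_c=2^{k_j}w_j(q)_c$. Hence
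$2^{j+1}f[c,2^{j+1}]=2^jf[c,2^j]+a_jw_j(q)_c$, and we conclude by
induction.
\end{proof}

The \emph{$s$-profile} of $q\in\mathcal Q$ is the lexicographically
largest of the vectors
$$\big(w_1(q)_c,\ldots,w_s(q)_c\big),\qquad c\in\Z.$$
Replacing $c$ by $c+2^j$ preserves the first $j-1$ entries of this
vector and negates the $j$th. Therefore all entries of a profile are
nonnegative. We define $(\gamma_1(m),\ldots,\gamma_s(m))$ to be the
lexicographically smallest $s$-profile of an element of $\mathcal Q$.
The $(s-1)$-profile of $q$ is a prefix of its $s$-profile, so
$\gamma_j(m)$ does not depend on the choice of $s\ge j$.

\begin{rem}\label{rem-interp}
Let $1\le j<b$. The polynomial
$$2^j\big(1-z^{2^j}\big)\sum_{l=0}^{2^{b-j-1}-1}z^{l2^{j+1}}$$
equals $2^b$ at $\zeta_j$. It vanishes at $1$ and at every $\zeta_t$
with $1\le t<b$ and $t\ne j$. Thus, staying in $\mathcal Q$, we can add
any element of $2^b\Z[\zeta_j]$ to $q(\zeta_j)$ without changing these
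other values. In particular, we can add any element of
$2^{b+1}\Z[\zeta_j]$ to $w_j(q)$.
\end{rem}

\begin{lem}\label{lem-digits}
The coefficients $\gamma_j(m)$ have the following properties.
\begin{itemize}
\item[(a)] $\gamma_j(m)\in\{0,1,2\}$.
\item[(b)] For each $j$, the function $\gamma_j$ is periodic, with a
power of two as a period.
\item[(c)] $\gamma_1(m)=1$ and $\gamma_2(m)=m\bmod2$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Take $q$ with the smallest $(j-1)$-profile. Adding a multiple of
$z^{2^j}-1$ to $q$ preserves $q(1)$ and $w_1(q),\ldots,w_{j-1}(q)$. In
this way we can add any element of $2\Z[\zeta_j]$ to $q(\zeta_j)$, and
hence any element of $4\Z[\zeta_j]$ to $w_j(q)$. So all coordinates of
$w_j(q)$ can be brought into $[-2,2]$.

(b) Fix $s$ and let $b=s+1$. The unit group of $\Z[\zeta_j]/(2^b)$ is a
finite $2$-group. Hence there is a power of two $T\ge2^s$ with
$\varepsilon_j^{T/2^j}\equiv1\pmod{2^b}$ for all $j\le s$. By Remark
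\ref{rem-interp}, there are $v_+,v_-\in\mathcal Q$ with
$v_\pm(\zeta_j)=\varepsilon_j^{\pm T/2^j}$ for all $j\le s$. Replacing
$m$ by $m+T$ multiplies $w_j(q)$ by $\varepsilon_j^{T/2^j}$. This has
the same effect as replacing $q$ by $qv_+$, and it is undone by
replacing $q$ by $qv_-$. Thus $m$ and $m+T$ have the same set of
$s$-profiles.

(c) The element $w_1(q)$ is a unit times $(1+\ii)^{m\bmod2}q(\ii)$, and
$q(\ii)$ has odd norm because $q(1)=1$. So the first entry of the
profile is at least $1$, with equality exactly when $q(\ii)$ is a unit.
This gives $\gamma_1(m)=1$.

To find $\gamma_2(m)$ we may assume that $q(\ii)=1$, since multiplying
$q$ by $z$ does not change its profile. Then $q$ ranges over
$1+(z-1)(z^2+1)\Z[z]$. Write $\zeta=\zeta_2$, $\lambda=1+\zeta$ and
$m=4k+\rho$ with $0\le\rho\le3$. Note that $1+\zeta^2$ is a unit times
$\lambda^2$, and that $\lambda^4=2\zeta^2\eta$, where
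$\eta=3+2\sqrt2$ is a unit congruent to $1$ modulo $2$. After shifting
all indices $c$ by $2k$, we have
$w_1(q)=\ii^{\lfloor\rho/2\rfloor}(1+\ii)^{\rho\bmod2}$, while $w_2(q)$
ranges over the whole coset
$$\eta^k\lambda^\rho+\mathfrak a,\qquad
\mathfrak a=\lambda^{\rho+3}\Z[\zeta].$$
The set of $c\in\{0,1,2,3\}$ with $w_1(q)_c=1$ is $\{0\}$, $\{0,1\}$,
$\{1\}$ or $\{1,2\}$ for $\rho=0,1,2,3$, respectively. The second entry
of the profile is the maximum of $|w_2(q)_c|$ over this set. If
$\rho\ge1$, then $\mathfrak a\subseteq2\Z[\zeta]$, and so
$w_2(q)_c\equiv\binom\rho c\pmod2$. There are four cases.

Case 1: $\rho=0$. Since $1+\zeta+\zeta^2+\zeta^3\in\mathfrak a$, we can
make coordinate $0$ vanish.

Case 2: $\rho=1$. Coordinates $0$ and $1$ are odd. Since
$\mathfrak a=2\Z[\zeta]$, we can make both equal to $1$.

Case 3: $\rho=2$. Coordinate $1$ is even. Since
$2+2\zeta\in\mathfrak a$, we can make it vanish.

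Case 4: $\rho=3$. Coordinates $1$ and $2$ are odd. Since
$2\zeta+2\zeta^3$ and $2+2\zeta^2$ lie in $\mathfrak a$, we can make
both equal to $1$.

Hence $\gamma_2(m)=\rho\bmod2$.
\end{proof}

\section{Construction of Newman Polynomials of Nearly Least Degree}

Unless stated otherwise, $m$ is from now on larger than a suitable
absolute constant. Put
$$J=\big\lfloor\tfrac12\log_2m\big\rfloor,\qquad
D(m)=2^m+\sum_{j=1}^J\gamma_j(m)\,a_j.$$
For $1\le j<J$, we have $k_j\ge2k_{j+1}$ and
$k_{j+1}\ge\lfloor\sqrt m\rfloor$, while
$a_{j+1}+\cdots+a_J\le2\sqrt m\,2^{k_{j+1}}$. Hence
\begin{align}\label{eq-sep}
a_j\ge m\,(a_{j+1}+\cdots+a_J),\qquad1\le j\le J.
\end{align}
The construction uses the parameters
$$r=\big\lceil\sqrt{2m}\,\big\rceil,\qquad L=(r+1)!,\qquad
Q=2\operatorname{lcm}(1,\ldots,r)=2^bQ',$$
where $Q'$ is odd. Then $Q\le L=\exp(O(\sqrt m\log m))$, and $L$ grows
faster than every power of $m$. Also $r<2^b\le2r\le m$, so $b>J$.

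The construction has two steps, given by the next two lemmas, which are
proved in Section IV. The first finds an integer multiple of $(1+z)^m$
whose class sums modulo $Q$ are almost as small as possible. Its degree
and its individual coefficients are unrestricted.

\begin{lem}\label{lem-balance}
There is an $F\in(1+z)^m\Z[z]$ such that
$$2^{m-1}\le Q\,F[c,Q]\le D(m)+2L^3\qquad\text{for all }c\in\Z.$$
\end{lem}

The second step produces a Newman polynomial whenever these class sums
fit into an interval with a little room to spare.

\begin{lem}\label{lem-round}
Let $N$ be a multiple of $Q$ with $2^m\le N\le2^{m+1}$. Suppose that
$F\in(1+z)^m\Z[z]$ satisfies
$$L^{10}\le Q\,F[c,Q]\le N-L^{10}\qquad\text{for all }c\in\Z.$$
Then some Newman polynomial of degree less than $N$ is divisible by
$(1+z)^m$.
\end{lem}

These lemmas yield our main theorem, which implies \eqref{eq-main}.

\begin{thm}\label{thm-main}
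For all sufficiently large $m$,
$$D(m)-2\sqrt m\le d(m)\le D(m)+2L^{10}.$$
\end{thm}
\begin{proof}
For the lower bound, let $f=(1+z)^mq$ be a Newman polynomial of degree
$d$. Then $q\in\Z[z]$, and $f$ has $f(1)=2^mq(1)>0$ terms. If
$q(1)\ge2$, then $d\ge2^{m+1}-1\ge D(m)$. Otherwise $q\in\mathcal Q$.
Let $(u_1,\ldots,u_J)$ be its $J$-profile, attained at $c$. Either this
profile equals $(\gamma_1(m),\ldots,\gamma_J(m))$, or
$u_j\ge\gamma_j(m)+1$ at the first index where the two differ. Since
$u_t\ge0$ and $\gamma_t(m)\le2$ for all $t$, \eqref{eq-sep} gives
$2^m+\sum_ja_ju_j\ge D(m)$ in both cases. A residue class modulo
$2^{J+1}$ contains at most $d/2^{J+1}+1$ of the integers $0,\ldots,d$.
So Lemma \ref{lem-class} gives
$$D(m)\le2^{J+1}f[c,2^{J+1}]\le d+2^{J+1}\le d+2\sqrt m.$$

For the upper bound, take $F$ from Lemma \ref{lem-balance}, and let $N$
be the least multiple of $Q$ that is at least $D(m)+2L^3+L^{10}$. Then
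$2^m\le N\le D(m)+2L^{10}\le2^{m+1}$ and $L^{10}\le2^{m-1}$. Lemma
\ref{lem-round} applies and gives $d(m)<N$.
\end{proof}

By \eqref{eq-sep} and Lemma \ref{lem-digits}, the expansion can be
truncated at any point.

\begin{cor}
For every fixed $s\ge1$,
$$d(m)=2^m+\sum_{j=1}^s\gamma_j(m)\,2^{\lfloor m/2^j\rfloor+j}
+O_s\big(2^{m/2^{s+1}}\big).$$
In particular,
$$d(m)=\begin{cases}
2^m+2^{m/2+1}+O(2^{m/8}),&m\text{ even},\\[2pt]
2^m+2^{(m+1)/2}+2^{\lfloor m/4\rfloor+2}+O(2^{m/8}),&m\text{ odd}.
\end{cases}$$
\end{cor}

\begin{rem}
With $1$ in place of $J$, the proof of the lower bound gives
$$d(m)\ge2^m+2^{\lfloor m/2\rfloor+1}-4$$
for every $m\ge1$. Equality holds for $m=2$ and $m=4$, as shown by
$(1+z)(1+z^3)$ and $(1+z)(1+z^3)(1+z^5)(1+z^{11})$.
\end{rem}

\section{Proof of Lemmas}

\subsection{Proof of Lemma \ref{lem-balance}}

We first control the class sums modulo $2^b$. Take $q\in\mathcal Q$
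with $J$-profile $(\gamma_1(m),\ldots,\gamma_J(m))$. By Remark
\ref{rem-interp}, we can modify $q$ so that all coordinates of
$w_1(q),\ldots,w_{b-1}(q)$ lie in $[-2^b,2^b]$, without changing any
coordinate that was already in this range.

This modification preserves the $J$-profile. Indeed, suppose
inductively that it preserves the $(j-1)$-profile and the set of $c$
attaining it. This set is invariant under $c\mapsto c+2^j$, so on it we
had $|w_j(q)_c|\le\gamma_j(m)\le2$. These coordinates are unchanged.
Hence so are the $j$-profile and the set attaining it.

For every $c$, the vector $(w_j(q)_c)_{j\le J}$ is now
lexicographically at most $(\gamma_j(m))_{j\le J}$, and its entries are
at most $2^b\le m$. By \eqref{eq-sep},
$2^m+\sum_{j\le J}a_jw_j(q)_c\le D(m)$. For $J<j<b$ we have
$k_j\le\sqrt m$, so the terms $a_jw_j(q)_c$ with these $j$ add up to at
most $2^{\sqrt m+2b}\le L$. Also
$\sum_{j<b}a_j|w_j(q)_c|\le2^{m/2+2b}$. By Lemma \ref{lem-class}, the
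polynomial $f_1=(1+z)^mq$ satisfies
\begin{align}\label{eq-f1}
2^m-2^{m/2+2b}\le2^bf_1[c,2^b]\le D(m)+L\qquad\text{for all }c.
\end{align}

Next we pass from $2^b$ to $Q$. We say that a $Q$th root of unity has
type I if its order divides $2^b$, type II if its order is twice an odd
number greater than $1$, and type III otherwise. Choose $\nu>0$ with
$\nu\equiv1\pmod{2^b}$ and $\nu\equiv0\pmod{Q'}$, and put
$$f_2=(1+z)^{m-1}(1+z^\nu)\,q.$$
As $\nu$ is odd, $f_2$ is divisible by $(1+z)^m$. It agrees with $f_1$
at the roots of type I. It vanishes at each root $\zeta$ of type II,
because there $\zeta^\nu=-1$.

It remains to make the values at the roots of type III small. Let
$\mathcal T$ be the set of these roots, and define
$$E(z)=\prod_{\zeta\in\mathcal T}(z-\zeta),\qquad
R(z)=\sum_{c=0}^{Q-1}\Big(\sum_{\zeta\in\mathcal T}\zeta^{-c}\Big)z^c.$$
Both polynomials have integer coefficients, since $\mathcal T$ is
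closed under Galois conjugation. The polynomial $R$ equals $Q$ on
$\mathcal T$ and $0$ at the other $Q$th roots of unity. For
$\zeta\in\mathcal T$, the order of $-\zeta$ is even and has an odd
prime factor, so $1+\zeta$ is a unit. Hence $E(-1)=\pm1$, and $1+z$ is
invertible in $\Z[z]/(E)$.

Choose $h\in\Z[z]$ such that $0\le(f_2+Qh)[c,Q]<Q$ for all $c$, and
then $h'\in\Z[z]$ with $(1+z)^mh'\equiv h\pmod E$. Define
$$F=f_2+(1+z)^mh'R\in(1+z)^m\Z[z].$$
This polynomial agrees with $f_2$ at the roots of types I and II. For
$\zeta\in\mathcal T$, we have
$|F(\zeta)|=|f_2(\zeta)+Qh(\zeta)|\le Q^2$. By Fourier inversion,
$$Q\,F[c,Q]=\sum_{\zeta^Q=1}F(\zeta)\zeta^{-c}
=2^bf_1[c,2^b]+\sum_{\zeta\in\mathcal T}F(\zeta)\zeta^{-c}.$$
The last sum has absolute value at most $Q^3\le L^3$. Together with
\eqref{eq-f1}, this proves Lemma \ref{lem-balance}.

\subsection{Proof of Lemma \ref{lem-round}}

Let $\mu=r(r+1)/2$, so that $m\le\mu\le2m$, and define
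$$G(z)=\prod_{0\le u<v\le r}\big(z^{2(v-u)}-1\big)
=\sum_{l=0}^gG_lz^l.$$
This polynomial is monic of degree $g\le m^2$, and $G(0)=\pm1$. Each of
its $\mu$ factors is divisible by $z^2-1$ and divides $z^Q-1$. Hence
$(z-1)(1+z)^m$ divides $G$, and $G$ divides $(z^Q-1)^\mu$. Up to a
power of $z$, the polynomial $G$ is the Vandermonde determinant
$\det(z^{2uv})_{0\le u,v\le r}$. Expanding the determinant gives
\begin{align}\label{eq-norm}
\|G\|_1\le(r+1)!=L.
\end{align}

Let $V$ be the space of functions $\phi:\Z\to\R$ that satisfy
$$\sum_{l=0}^gG_l\,\phi(n+l)=0\qquad\text{for all }n\in\Z.$$
Any $g$ consecutive values determine a unique element of $V$. If they
are integers, then all its values are integers. We identify $V$ with
$\R^g$ by means of $\phi(0),\ldots,\phi(g-1)$, so that the lattice
$V_\Z$ of integer-valued elements becomes $\Z^g$. For a polynomial $f$
and $\phi\in V$, the number $\langle f,\phi\rangle$ is the inner product
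of this vector with the coefficient vector of $f\bmod G$. In
particular, $f$ annihilates $V$ if and only if $G$ divides $f$.

Let $U$ be the space of functions $\phi:\Z\to\R$ that agree, on each
class $c$ modulo $Q$, with a polynomial $P_c$ of degree less than
$\mu$. Since $G$ divides $(z^Q-1)^\mu$, we have $V\subseteq U$. Put
$$K=64Q\mu^2,\qquad\|\phi\|=\max_{0\le n<N}|\phi(n)|.$$
Then $g<K\le L^2<N$, and $\|\cdot\|$ is a norm on $U$. We need three
claims.

\begin{claim}\label{cl-poly}
Let $\phi\in U$, let $I$ be a finite set of at least $K$ consecutive
integers, and let $S=\max_{n\in I}|\phi(n)|$. Then:
\begin{itemize}
\item[(a)] $|P_c(y)-P_c(y')|\le KS/|I|$ for all $c$ and all
$y,y'\in I$ with $|y-y'|\le Q$;
\item[(b)] $\sum_{n\in I}\phi(n)^2\ge|I|S^2/K$;
\item[(c)] $|\phi(n)|\le2S$ at the two integers $n$ adjacent to $I$.
\end{itemize}
\end{claim}
\begin{proof}
Let $y_0,y_0+Q,\ldots,y_0+\ell Q$ be the elements of $I$ in the class
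$c$. Then $\ell\ge|I|/Q-2\ge|I|/(2Q)\ge32\mu^2$. Put
$p(t)=P_c(y_0+Qt)$, and let $S'$ be the maximum of $|p|$ on the real
interval $[-1,\ell+1]$. Under $t\mapsto y_0+Qt$, this interval covers
$I$ and its two neighbors.

Markov's inequality \cite[Ch.~5]{BE95} states that a polynomial $p$ of
degree at most $\mu$ satisfies $\max|p'|\le(2\mu^2/\ell')\max|p|$ on
any interval of length $\ell'$. Thus $|p'|\le2\mu^2S'/\ell\le S'/2$ on
$[-1,\ell+1]$. Every point of this interval is within distance $1$ of
one of $0,\ldots,\ell$, where $|p|\le S$. Hence $S'\le S+S'/2$, that
is, $S'\le2S$. This proves (c). It also gives
$|p'|\le4\mu^2S/\ell\le KS/|I|$, which proves (a).

For (b), take the class in which $S$ is attained. Within distance
$\ell/(8\mu^2)$ of the point where it is attained, we have
$|p|\ge S/2$. This holds for at least $\ell/(8\mu^2)$ of the integers
$0,\ldots,\ell$. Their contribution to the sum is at least
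$\ell S^2/(32\mu^2)\ge|I|S^2/K$.
\end{proof}

We record a consequence of (b). Let $\Lambda$ be a linear functional on
a subspace $W$ of $U$, with $|\Lambda(\phi)|\le B\|\phi\|$. There is a
$\beta\in W$ such that
\begin{align}\label{eq-riesz}
\Lambda(\phi)=\sum_{n=0}^{N-1}\beta(n)\phi(n)\quad
\text{for all }\phi\in W,\qquad\text{and}\qquad\|\beta\|\le BK/N.
\end{align}
The representation exists because the sum defines an inner product on
$W$. The bound follows from
$N\|\beta\|^2/K\le\sum_{n=0}^{N-1}\beta(n)^2=\Lambda(\beta)\le
B\|\beta\|$.

The second claim supplies the bit probabilities of the random word.

\begin{claim}\label{cl-real}
There are an $F^*\in(1+z)^m\Z[z]$ with $F^*(1)>0$ and a real polynomial
$x=\sum_{n=0}^{N-1}x_nz^n$ such that $x\equiv F^*\pmod G$ and
$$\frac{L^{10}}{2N}\le x_n\le1-\frac{L^{10}}{2N},\qquad0\le n<N.$$
\end{claim}
\begin{proof}
Start with the polynomial $x^{(0)}$ whose coefficients are
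$x^{(0)}_n=QF[n,Q]/N$ for $0\le n<N$. They lie between $L^{10}/N$ and
$1-L^{10}/N$, and $x^{(0)}\equiv F\pmod{z^Q-1}$. We correct $x^{(0)}$
twice.

Let $W\subseteq U$ consist of the functions
$\phi(n)=\psi(n)+(-1)^nP(n)$, where $\psi$ has period $Q$ and $P$ is a
polynomial of degree less than $m$. The polynomial $F-x^{(0)}$
annihilates $\psi$, and $F$ annihilates $(-1)^nP(n)$. Therefore
$$\langle F-x^{(0)},\phi\rangle=-\sum_{n=0}^{N-1}(-1)^nx^{(0)}_nP(n).$$
Split the range of summation into $N/Q$ blocks of length $Q$. On each
block, the numbers $(-1)^nx^{(0)}_n$ add up to $QF(-1)/N=0$. Moreover,
$P$ differs by a constant from the polynomial $P_0$ that represents
$\phi$ on the class $0$. By Claim \ref{cl-poly}(a), $P$ varies by at
most $K\|\phi\|/N$ on each block. Hence
$|\langle F-x^{(0)},\phi\rangle|\le K\|\phi\|$.

By \eqref{eq-riesz}, we can change each of the $N$ coefficients of
$x^{(0)}$ by at most $K^2/N$ to obtain a polynomial $x^{(1)}$ such that
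$F-x^{(1)}$ annihilates $W$. Then $F-x^{(1)}$ is divisible by both
$z^Q-1$ and $(1+z)^m$. Thus
$$x^{(1)}=F+Ay,\qquad A=(1+z)^{m-1}(z^Q-1),\quad y\in\R[z].$$
Reduce $y$ modulo $G$ and round its coefficients. This gives
$y\equiv y_0+y_1\pmod G$, where $y_0\in\Z[z]$, $\deg y_1<g$ and
$\|y_1\|_1\le g/2$. Put $F^*=F+Ay_0$. Then $F^*\in(1+z)^m\Z[z]$,
$F^*(1)=F(1)>0$, and $x^{(1)}-F^*\equiv Ay_1\pmod G$.

The degree of $Ay_1$ is less than $N$. For $\phi\in V$, Claim
\ref{cl-poly}(a) and the assumption $N\ge2^m$ give
$$\big|\langle x^{(1)}-F^*,\phi\rangle\big|
=\big|\big\langle(1+z)^{m-1}y_1,\ \phi(\cdot+Q)-\phi\big\rangle\big|
\le2^{m-1}\cdot\frac g2\cdot\frac{K\|\phi\|}N\le gK\|\phi\|.$$
Apply \eqref{eq-riesz} to the space $V$. Changing each coefficient of
$x^{(1)}$ by at most $gK^2/N$, we obtain a polynomial $x$ with
$x\equiv F^*\pmod G$. In total, each coefficient has moved by at most
$(g+1)K^2/N\le L^5/N\le L^{10}/(2N)$.
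\end{proof}

For $\phi\in V$, let $\tau_\phi(n)$ be the distance from $\phi(n)$ to
the nearest integer. The third claim shows that if these distances are
small on average, then $\phi$ is uniformly close to a single element of
$V_\Z$.

\begin{claim}\label{cl-inverse}
If $\phi\in V$ and $\sum_{n=0}^{N-1}\tau_\phi(n)^2\le NL^{-5}$, then
$\|\phi-\psi\|\le1/4$ for some $\psi\in V_\Z$.
\end{claim}
\begin{proof}
Call an interval $I\subseteq\{0,\ldots,N-1\}$ \emph{heavy} if
$\sum_{n\in I}\tau_\phi(n)^2>3L^{-5}|I|$. Take a minimal family of heavy
intervals that covers the union of all heavy intervals. Each point lies
in at most two members of this family, so the union has at most $2N/3$
points. Choose $n_0\in\{0,\ldots,N-1\}$ outside it. No interval
containing $n_0$ is heavy.

Let $I_0\subseteq\{0,\ldots,N-1\}$ be an interval of $K$ integers that
contains $n_0$. On $I_0$ we have
$\tau_\phi(n)\le(3KL^{-5})^{1/2}<1/(4L)$. For $n\in I_0$, let $\psi(n)$
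be the integer nearest to $\phi(n)$. If $n,n+g\in I_0$, then by
\eqref{eq-norm},
$$\Big|\sum_lG_l\psi(n+l)\Big|
=\Big|\sum_lG_l\big(\psi(n+l)-\phi(n+l)\big)\Big|<\frac14.$$
The sum on the left is an integer, so it is zero. Hence $\psi$ extends
to an element of $V_\Z$. Put $\theta=\phi-\psi$. Then $|\theta|\le1/4$
on $I_0$.

We extend this bound one point at a time. Suppose that it holds on an
interval $I\supseteq I_0$, and let $I'\subseteq\{0,\ldots,N-1\}$ be
obtained from $I$ by adding an adjacent point. By Claim
\ref{cl-poly}(c), $|\theta|\le1/2$ on $I'$, and so
$|\theta|=\tau_\phi$ there. Since $I'$ is not heavy, Claim
\ref{cl-poly}(b) gives $\max_{I'}\theta^2\le3KL^{-5}\le1/16$. Thus the
bound holds on $I'$, and eventually on all of $\{0,\ldots,N-1\}$.
\end{proof}

Now take $x$ and $F^*$ from Claim \ref{cl-real}. Let
$X_0,\ldots,X_{N-1}$ be independent random bits with
$\Pr(X_n=1)=x_n$, and put $X=\sum_nX_nz^n$. It suffices to show that
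$X\equiv F^*\pmod G$ with positive probability. Indeed, such an $X$ is
divisible by $(1+z)^m$, and it is nonzero because $X(1)=F^*(1)>0$.

By orthogonality of characters on the torus $V/V_\Z=\R^g/\Z^g$,
\begin{align}\label{eq-int}
\Pr\big(X\equiv F^*\ (\mathrm{mod}\ G)\big)
=\int_{V/V_\Z}\chi(\phi)\,d\phi,\qquad
\chi(\phi)=\mathbb E\,e\big(\langle X-F^*,\phi\rangle\big).
\end{align}
Since $x\equiv F^*\pmod G$, we have
$$\chi(\phi)=\prod_{n=0}^{N-1}\mathbb E\,e\big((X_n-x_n)\phi(n)\big).$$
Put $v_n=x_n(1-x_n)$ and
$\sigma(\phi)=\big(\sum_nv_n\phi(n)^2\big)^{1/2}$. Then
$v_n\ge L^{10}/(4N)$, so Claim \ref{cl-poly}(b) gives
$$\sigma(\phi)^2\ge\frac{L^{10}}{4K}\|\phi\|^2\ge\frac{L^8}4\|\phi\|^2.$$
Let $\mathcal B=\{\phi\in V:\sigma(\phi)\le L\}$. On $\mathcal B$ we have
$\|\phi\|\le2L^{-3}$, so $\mathcal B$ maps injectively to the torus. We
estimate the integral \eqref{eq-int} in two parts.

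\emph{Part 1: The integral over $\mathcal B$.} Since
$\mathbb E|X_n-x_n|^3\le v_n$, Taylor's formula gives
$\mathbb E\,e((X_n-x_n)t)=\exp\big(-2\pi^2v_nt^2+O(v_n|t|^3)\big)$ for
small real $t$. On $\mathcal B$, the errors add up to
$O(\|\phi\|\sigma(\phi)^2)=O(1/L)$. Therefore
$$\operatorname{Re}\chi(\phi)\ge\tfrac12\exp\big(-2\pi^2\sigma(\phi)^2\big)
\qquad\text{for all }\phi\in\mathcal B.$$

We next bound from below the volume of the set where $\sigma\le1$. Let
$\omega_1,\ldots,\omega_g$ be the roots of $G$, listed with
multiplicity. They have modulus one. Newton's interpolation formula
gives
$$z^n\bmod G=\sum_{l=0}^{g-1}h_{n-l}(\omega_1,\ldots,\omega_{l+1})
\prod_{t=1}^l(z-\omega_t),$$
where $h_{n-l}$ is the complete homogeneous symmetric polynomial of
degree $n-l$ (zero if $n<l$). It has $\binom nl$ monomials. So for
$0\le n<N$ we get
$\|z^n\bmod G\|_1\le\sum_{l<g}(2N)^l\le(2N)^g$. Consequently, on the
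cube $|\phi(0)|,\ldots,|\phi(g-1)|\le(2N)^{-g-1}$ we have
$\|\phi\|\le1/(2N)$, and hence $\sigma(\phi)\le1$. This cube has volume
at least $(2N)^{-g(g+1)}\ge\exp(-2m^5)$. It follows that
\begin{align}\label{eq-major}
\operatorname{Re}\int_{\mathcal B}\chi(\phi)\,d\phi
\ge\tfrac12\exp\big(-2\pi^2-2m^5\big).
\end{align}

\emph{Part 2: The rest of the torus.} We have
$|1-x_n+x_ne(t)|^2=1-4v_n\sin^2(\pi t)$ and
$|\sin(\pi\phi(n))|\ge2\tau_\phi(n)$. Hence
$$|\chi(\phi)|\le\exp\Big(-8\sum_{n=0}^{N-1}v_n\tau_\phi(n)^2\Big).$$
Let $\phi\notin\mathcal B+V_\Z$. If $\sum_n\tau_\phi(n)^2>NL^{-5}$, then
$|\chi(\phi)|\le\exp(-2L^5)$. Otherwise, Claim \ref{cl-inverse} gives a
$\psi\in V_\Z$ with $\tau_\phi(n)=|\phi(n)-\psi(n)|$ for $0\le n<N$. As
$\phi-\psi\notin\mathcal B$, we obtain
$|\chi(\phi)|\le\exp(-8\sigma(\phi-\psi)^2)\le\exp(-8L^2)$. The torus
has volume one, so this part of the integral has absolute value at most
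$\exp(-8L^2)$.

Since $L$ grows faster than every power of $m$, the quantity
$\exp(-8L^2)$ is smaller than the right side of \eqref{eq-major}. The
probability in \eqref{eq-int} is therefore positive, which completes
the proof of Lemma \ref{lem-round}.

\section{Conclusions and Discussions}

We determined the least degree of a Newman polynomial divisible by
$(1+z)^m$ up to an additive error $\exp(O(\sqrt m\log m))$. To this
precision, the answer is governed by the distribution of the exponents
modulo powers of two. It consists of terms on the scales
$2^m,2^{m/2},2^{m/4},\ldots$, with coefficients that are periodic in
$m$.

\subsection{Remaining Questions}

Theorem \ref{thm-main} does not give the exact value of $d(m)$. Our
error term comes from the norm of $G$ and the size of $Q$, and we do
not know whether the expansion, continued beyond $2^j=\sqrt m$, holds
with an error polynomial in $m$. We also have no closed formula for
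$\gamma_j(m)$ when $j\ge3$. Finally, Lemma \ref{lem-round} is an
existence result, and the polynomials it provides need not be products
of binomials like those of \cite{BM03}. It would be interesting to find
an explicit family of degree $2^m+O(2^{m/2})$.

\end{document}
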